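\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Mch}{M_{\mathrm{ch}}}
\newcommand{\Mcyc}{M_{\mathrm{cyc}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Semistable sheaves on a nodal cubic]{A short proof of the classification
of semistable sheaves on a rational curve with one node}
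\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozgovoy determined which indecomposable torsion-free sheaves on a rational
curve with one node are (semi)stable, in terms of the sequences of integers
that label them. We prove his two theorems directly. The maximal destabilizing
subsheaf is invariant under a diagonal matrix with distinct eigenvalues, so it
is cut out by the vanishing of coordinates. The resulting inequalities are
solved in closed form by passing to partial sums.
\end{abstract}

\maketitle

\section{Introduction}

The indecomposable torsion-free sheaves on a rational curve $C$ with one node
are known explicitly from the work of Drozd and Greuel \cite{DG}. They are
glued from line bundles on the normalization, whose degrees are arranged in a
cycle or in a chain. A cycle $\ba$ gives a vector bundle $\cB(\ba)$, and a
chain $\bb$ gives a sheaf $\cS(\bb)$ that is not locally free. Many of these
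sheaves are unstable, and one wants to read off their (semi)stability from the
degrees.

Semistable sheaves of degree zero were studied by Friedman and Morgan
\cite{FM} and described by Burban and Kreu\ss ler \cite{BK1}. The stable vector
bundles were found by Burban \cite{Bu}. The general answer is due to Mozgovoy
\cite{Mo}, who works, as we do, over an algebraically closed field of
characteristic $0$. He defined (semi)stability for chains and cycles
(Definition~\ref{def:ss}) and proved the two theorems below. For a chain
$\bb=(b_1,\dots,b_r)$, put $\bb^+=(b_1+1,b_2,\dots,b_{r-1},b_r+1)$, to be read
as $(b_1+2)$ when $r=1$.

\begin{theorem}[Mozgovoy]\label{thm:sheaves}
Let $\ba$ be an aperiodic cycle and $\bb$ a chain. Then $\cB(\ba)$ is
(semi)stable exactly when $\ba$ is, and $\cS(\bb)$ is (semi)stable exactly when
$\bb^+$ is.
\end{theorem}

Write $\Mch^{ss}(r,d)$ and $\Mch^{s}(r,d)$ for the sets of semistable and of
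stable chains of rank $r$ and degree $d$. Write $\Mcyc^{ss}(r,d)$ and
$\Mcyc^{s}(r,d)$ for the corresponding sets of aperiodic cycles.

\begin{theorem}[Mozgovoy]\label{thm:words}
Let $r>0$ and $d$ be integers, let $h=\gcd(r,d)$, and let $M$ stand for either
$\Mch$ or $\Mcyc$.
\begin{enumerate}
\item The set $M^{ss}(r,d)$ is in natural bijection with $M^{ss}(r,d+r)$, with
$M^{ss}(h,0)$ and, when $0<d<r$, with $M^{ss}(d,d-r)$. The same is true with
$M^s$ in place of $M^{ss}$.
\item The set $M^{ss}(r,d)$ is finite and has at least one element. For $h=1$
it has exactly one element, which is stable. For $h>1$ the set $M^s(r,d)$ is
empty.
\end{enumerate}
\end{theorem}

In \cite{Mo}, Theorem~\ref{thm:words} comes from a Euclidean algorithm on
chains and cycles. The sufficiency in Theorem~\ref{thm:sheaves} is then proved
indirectly. It uses the existence of stable bundles, the Drozd--Greuel
classification, the projectivity of the moduli space of stable sheaves in the
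coprime case, and an induction on the rank. Burban and Kreu\ss ler \cite{BK2}
later showed, by means of autoequivalences of the derived category, that the
semistable sheaves of any fixed slope form a category equivalent to that of
torsion sheaves. For the combinatorial description they refer to \cite{Mo}, and
we know of no other published proof of it in arbitrary degree.

Our proof uses none of these tools, and it has no induction. The one result we
quote is the existence of the maximal destabilizing subsheaf. Each sheaf of
rank $r$ in Theorem~\ref{thm:sheaves} is carried to its twist by a line bundle
of degree zero by the matrix $\diag(\zeta,\zeta^2,\dots,\zeta^r)$, where
$\zeta$ is a primitive $r$-th root of unity. This matrix must preserve the
generic fibre of the maximal destabilizing subsheaf, which is therefore a
coordinate subspace. The corresponding subsheaves are exactly the ones tested
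by the combinatorial condition. That condition says that the normalized partial
sums of the sequence lie in $[0,1]$. Since their fractional parts are
prescribed, all solutions can be written down at once.

The ingredients have precedents. It is standard to use the uniqueness of the
maximal destabilizing subsheaf to make it invariant under a symmetry, as is
done for Galois covers in \cite[Lemma 3.2.2]{HL}. The relation between twists
by torsion line bundles and cyclic \'etale covers goes back to Narasimhan and
Ramanan \cite{NR}. The bundle $\cB(\ba)$ is a direct image from such a cover
\cite{FM,BBDG}, and our argument is the counterpart on $C$ of Galois descent
along it. Staying on $C$ avoids stability on reducible curves and handles
$\cS(\bb)$ at the same time. The isomorphism in Lemma~\ref{lem:twist} is, for
bundles, a case of a formula that \cite{Mo} quotes from Yudin's diploma thesis.
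The subsheaves in Lemma~\ref{lem:coordinate} are sums of those used in
\cite{Mo} to prove necessity. Partial sums are the classical tool for balanced
and Christoffel words \cite[Chapter 2]{Lo}; see \cite{Zh} for a recent use of
the same picture in another stability problem.

Section~\ref{sec:sheaves} defines the sheaves and records three elementary
computations. Section~\ref{sec:words} lists the semistable chains and cycles
and proves Theorem~\ref{thm:words}. Section~\ref{sec:class} proves
Theorem~\ref{thm:sheaves} and deduces the list of semistable sheaves.

\section{Sheaves associated to chains and cycles}\label{sec:sheaves}

Denote the ground field by $k$ and the function field of $C$ by $K$. Let
$\pi\colon\PP^1\to C$ be the normalization and $p,p^*$ the points over the
node. A nonzero torsion-free sheaf $F$ on $C$ has degree $\deg F=\chi(F)$ and
slope $\mu(F)=\deg F/\rk F$. It is semistable if $\mu(G)\le\mu(F)$ for all
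subsheaves $G$ with $0<\rk G<\rk F$, and stable if these inequalities are
strict.

\begin{definition}
A \emph{chain} is a sequence of integers $\ba=(a_1,\dots,a_r)$ with $r\ge1$. A
\emph{cycle} is such a sequence up to rotation; its indices are read modulo
$r$. A cycle is \emph{aperiodic} if it is not a repetition of a shorter block.
A \emph{proper subchain} of a chain or cycle is a block
$(a_{i+1},\dots,a_j)$ of consecutive entries with $0<j-i<r$, regarded as a
chain.
\end{definition}

Fix a section of $\cO(1)$ that vanishes at neither $p$ nor $p^*$. Dividing by
its powers, we view local sections of every $\cO(a)$ as rational functions. In
particular, we can speak of their values at $p$ and $p^*$. Given
$\ba=(a_1,\dots,a_r)$, consider the local sections $(s_1,\dots,s_r)$ of
$\bigoplus_i\pi_*\cO(a_i)$ that satisfy, at the node,
\begin{equation}\label{eq:glue}
s_{i+1}(p)=s_i(p^*)\qquad(1\le i<r).
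\end{equation}
They form the sheaf $\cS(\ba)$. We define two subsheaves of it by
\[
\cB(\ba):\quad s_1(p)=s_r(p^*),\qquad\qquad
\cT(\ba):\quad s_1(p)=s_r(p^*)=0.
\]
All three sheaves are torsion-free with generic fibre $K^r$. The sheaves $\cS$
and $\cB$ are those of \cite{Mo}, and $\cT$ is a more convenient way of
indexing $\cS$.

\begin{lemma}\label{lem:degree}
We have $\deg\cB(\ba)=\sum a_i$, $\deg\cT(\ba)=\sum a_i-1$ and
$\cS(\bb)\simeq\cT(\bb^+)$.
\end{lemma}

\begin{proof}
The sheaf $\bigoplus_i\pi_*\cO(a_i)$ has Euler characteristic $\sum a_i+r$. Its
subsheaves $\cB(\ba)$ and $\cT(\ba)$ are cut out by $r$ and $r+1$ independent
linear conditions at the node. This gives the degrees. For the last claim, use
$\cO(b_1)\simeq\cO(b_1+1)(-p)$ and $\cO(b_r)\simeq\cO(b_r+1)(-p^*)$, scaled so
as to preserve the values at $p^*$ and at $p$ respectively. If $r=1$, use
$\cO(b_1)\simeq\cO(b_1+2)(-p-p^*)$.
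\end{proof}

To treat both cases together, put $\cF(\ba)=\cT(\ba)$ if $\ba$ is a chain and
$\cF(\ba)=\cB(\ba)$ if $\ba$ is a cycle. For $F=\cF(\ba)$ and
$I\subset\{1,\dots,r\}$, let $F_I\subset F$ be the subsheaf of sections with
$s_i=0$ for all $i\notin I$.

\begin{lemma}\label{lem:coordinate}
Let $I$ be a nonempty proper subset. Split it into maximal runs of consecutive
indices (cyclically consecutive if $\ba$ is a cycle), and let
$\bb_1,\dots,\bb_m$ be the corresponding proper subchains of $\ba$. Then
$F_I=\cT(\bb_1)\oplus\dots\oplus\cT(\bb_m)$.
\end{lemma}

\begin{proof}
Only neighbouring coordinates are glued, so different runs do not interact.
Inside a run $i+1,\dots,j$ the gluing conditions remain. At its ends we get
$s_{i+1}(p)=0$ and $s_j(p^*)=0$, either because the neighbouring coordinate is
zero or because the chain $\ba$ ends there.
\end{proof}

For $\zeta\in k^*$, let $L_\zeta\subset\pi_*\cO$ be the sheaf of functions $g$
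with $g(p)=\zeta g(p^*)$.

\begin{lemma}\label{lem:twist}
The sheaf $L_\zeta$ is invertible, and tensoring with it preserves the degree
of every torsion-free sheaf. If $F=\cF(\ba)$ has rank $r$ and $\zeta^r=1$, then
the matrix $D=\diag(\zeta,\zeta^2,\dots,\zeta^r)$ maps $F$ isomorphically onto
$F\otimes L_\zeta=L_\zeta F\subset K^r$.
\end{lemma}

\begin{proof}
Choose $f\in K$ with $f(p)=\zeta$ and $f(p^*)=1$. Then $L_\zeta$ equals
$f\cO_C$ at the node and $\cO_C$ elsewhere. Hence
$L_\zeta\simeq\cO_C(\operatorname{div}f)$, where $\operatorname{div}f$ has
degree zero and is supported at smooth points. Twisting by a smooth point adds
the rank to the degree, so the first claim follows.

Away from the node, $DF$ and $L_\zeta F$ both equal $F$. At the node,
$L_\zeta F=fF$. Multiplication by $f$ turns each gluing condition
$s_{i+1}(p)=s_i(p^*)$ into $s_{i+1}(p)=\zeta s_i(p^*)$, and it leaves the
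vanishing conditions unchanged. The matrix $D$ has the same effect. For the
condition that joins $s_r$ to $s_1$ in a cycle, this uses $\zeta^r=1$.
\end{proof}

\section{Semistable chains and cycles}\label{sec:words}

\begin{definition}\label{def:ss}
A chain or cycle $\ba=(a_1,\dots,a_r)$ has rank $r$. Its degree is $\sum a_i-1$
if it is a chain and $\sum a_i$ if it is a cycle, and its slope is
$\mu(\ba)=\deg\ba/r$. It is \emph{semistable} if $\mu(\bb)\le\mu(\ba)$ for all
proper subchains $\bb$, and \emph{stable} if these inequalities are strict.
\end{definition}

By Lemma~\ref{lem:degree}, $\ba$ and $\cF(\ba)$ have the same rank and degree.
Fix the rank $r$ and the degree $d$, and put
\[
\mu=d/r,\qquad h=\gcd(r,d),\qquad n=r/h .
\]
Thus $j\mu$ is an integer exactly when $n\mid j$. Define the \emph{heights}
$x_0,\dots,x_r$ of $\ba$, up to a common additive constant, by
\begin{equation}\label{eq:heights}
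a_j=\mu+x_j-x_{j-1}.
\end{equation}
For a chain we fix the constant by $x_0=0$, and then $x_r=1$. For a cycle we
have $x_r=x_0$, so the heights are indexed by $\Z/r$, and we fix the constant
by $\min_jx_j=0$.

\begin{lemma}\label{lem:strip}
A chain or cycle is semistable if and only if all its heights lie in $[0,1]$. A
chain is stable if and only if $0<x_j<1$ for $0<j<r$. A cycle is stable if and
only if $x_j<1$ for all $j$.
\end{lemma}

\begin{proof}
For a proper subchain $\bb=(a_{i+1},\dots,a_j)$ we have
\[
\deg\bb-\mu\rk\bb=x_j-x_i-1 .
\]
So semistability means that $x_j-x_i\le1$ for all such pairs $(i,j)$, and
stability means that $x_j-x_i<1$. The stated conditions imply these
inequalities. For the converse, use the pairs $(0,j)$ and $(j,r)$ in the case
of a chain, and the pairs with $x_i=0$ in the case of a cycle.
\end{proof}

If $x_0$ is an integer, then \eqref{eq:heights} defines integers $a_j$ exactly
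when $x_j\equiv-j\mu\pmod\Z$ for all $j$. In the interval $[0,1]$ this
congruence has one solution if $n\nmid j$, and the two solutions $0,1$ if
$n\mid j$. So the possible heights are
\begin{equation}\label{eq:solution}
x_j=\lceil j\mu\rceil-j\mu\quad(n\nmid j),\qquad\qquad x_{ln}=w_l\in\{0,1\}.
\end{equation}

\begin{proposition}\label{prp:chains}
Formulas \eqref{eq:heights} and \eqref{eq:solution}, with $w_0=0$ and $w_h=1$,
give a bijection from the words $(w_1,\dots,w_{h-1})\in\{0,1\}^{h-1}$ to
$\Mch^{ss}(r,d)$. These chains are stable if $h=1$ and are not stable if $h>1$.
\end{proposition}

\begin{proof}
The bijection follows from Lemma~\ref{lem:strip} and the preceding observation.
By the same lemma, stability means that no multiple of $n$ lies strictly
between $0$ and $r$.
\end{proof}

\begin{proposition}\label{prp:cycles}
Formulas \eqref{eq:heights} and \eqref{eq:solution} give a bijection from the
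cycles $w=(w_l)_{l\in\Z/h}$ of zeros and ones that contain a zero to the
semistable cycles $\ba$ of rank $r$ and degree $d$. The cycle $\ba$ is
aperiodic if and only if $w$ is, and it is stable if and only if
$w=(0,\dots,0)$.
\end{proposition}

\begin{proof}
Each such $w$ gives heights in $[0,1]$ with minimum $0$, hence a semistable
cycle. Rotating $w$ by one step rotates $\ba$ by $n$ steps, so the map is well
defined. It is surjective because any semistable cycle can be numbered so that
$x_0=0$, and then its heights have the form \eqref{eq:solution}. It is
injective because $w$ is the list of integer heights met in going round $\ba$.

A period of $w$, multiplied by $n$, is a period of $\ba$. Conversely, let $\ba$
have a period $t$ dividing $r$. Any $t$ consecutive entries then have sum
$t\mu$. Hence $n\mid t$ and $x_{j+t}=x_j$, so $w$ has period $t/n$. The claim
about stability follows from Lemma~\ref{lem:strip}.
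\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
The two propositions label each of the four sets by a finite set of binary
words that depends only on $h$. The pairs $(r,d)$, $(r,d+r)$, $(d,d-r)$ and
$(h,0)$ have the same greatest common divisor, so matching the labels gives the
bijections in (1).

For chains, (2) is contained in Proposition~\ref{prp:chains}. For cycles, the
word $(0,1,\dots,1)$ of length $h$ is aperiodic and contains a zero, and for
$h=1$ it is the only label. The word $(0,\dots,0)$ is aperiodic only for $h=1$.
\end{proof}

For example, if $(r,d)=(7,4)$, the numbers $\lceil4j/7\rceil$ for $0\le j\le7$
are $0,1,2,2,3,3,4,4$. Their differences form the stable cycle
$(1,1,0,1,0,1,0)$, and the stable chain is $(1,1,0,1,0,1,1)$. If $(r,d)=(4,2)$,
we get the chains $(1,0,1,1)$ and $(1,1,0,1)$ and the aperiodic cycle
$(1,1,0,0)$.

\begin{remark}
Although the proof does not need this, our bijections are the ones constructed
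in \cite{Mo}. The first of those adds $1$ to every entry, which does not change
the heights. For the second, let $0<d<r$ and number $\ba$ so that $x_0=0$. Two
consecutive heights are never both integers, so $|a_j-\mu|<1$ and
$a_j\in\{0,1\}$. Moreover $a_1=1$, and $a_r=1$ for a chain. Let
$0=i_0<i_1<\dots<i_d\le r$ be the indices $i$ with $a_{i+1}=1$. The reduction in
\cite{Mo} sends $\ba$ to the sequence $\bc$ with $c_m=1-(i_m-i_{m-1})$, which
has rank $d$ and degree $d-r$. Its heights are
\[
y_m=m/\mu-i_m=x_{i_m}/\mu .
\]
They lie in $[0,1]$ because $x_{i_m}+1-\mu=x_{i_m+1}\le1$. For $m=ld/h$ we get
$y_m=ln-i_m$. If $y_m=0$, then $x_{ln}=x_{i_m}=0$. If $y_m=1$, then
$x_{ln}=x_{i_m+1}=1$. So $\ba$ and $\bc$ have the same label.
\end{remark}

\section{Classification of semistable sheaves}\label{sec:class}

We use the following standard fact \cite[Lemma 1.3.5]{HL}. A nonzero
torsion-free sheaf $F$ on an integral projective curve has a unique nonzero
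subsheaf $G$ such that every nonzero $G'\subset F$ satisfies
$\mu(G')\le\mu(G)$, with equality only if $G'\subset G$. It is called the
maximal destabilizing subsheaf. It is saturated, since otherwise its saturation
would have larger slope.

\begin{proposition}\label{prp:key}
For any chain or cycle $\ba$, the maximal destabilizing subsheaf $G$ of
$F=\cF(\ba)$ equals $F_I$ for some $I$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:twist} with a primitive $r$-th root of unity $\zeta$. Both
$DG$ and $L_\zeta G$ are the maximal destabilizing subsheaf of $DF=L_\zeta F$,
so they coincide. Hence the generic fibre $V\subset K^r$ of $G$ satisfies
$DV=V$. As $D$ has distinct eigenvalues, $V$ is spanned by the coordinate
vectors $e_i$ with $i$ in some set $I$. As $G$ is saturated, $G=F\cap V=F_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}]
By Lemma~\ref{lem:degree} we must show that $F=\cF(\ba)$ is (semi)stable
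exactly when $\ba$ is, where $\ba$ is a chain or an aperiodic cycle.

By Lemma~\ref{lem:coordinate}, each proper subchain $\bb$ gives a subsheaf
$\cT(\bb)\subset F$ of smaller rank and of slope $\mu(\bb)$. So if $F$ is
(semi)stable, then $\ba$ is too.

Suppose that $F$ is not semistable. Its maximal destabilizing subsheaf is then
$F_I$ for a proper subset $I$, and $\mu(F_I)>\mu(F)$. One of the summands
$\cT(\bb)$ of $F_I$ has slope greater than $\mu(F)$, so $\ba$ is not
semistable.

Finally, let $\ba$ be stable. We have just seen that $F$ is semistable. By
Theorem~\ref{thm:words}(2) its rank and degree are coprime, so no subsheaf of
smaller rank has slope $\mu(F)$. Thus $F$ is stable.
\end{proof}

The two theorems are now proved. To pass to a list of all indecomposable
semistable sheaves, we quote the classification \cite{DG} (see also
\cite{BK1,BBDG}). Define $\cB(\ba,m,\lambda)\subset\bigoplus_i\pi_*\cO(a_i)^{\oplus m}$
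by \eqref{eq:glue} and $s_1(p)=Js_r(p^*)$, where $J$ is the Jordan block of
size $m$ with eigenvalue $\lambda\in k^*$. The indecomposable torsion-free
sheaves on $C$ are, up to isomorphism, the $\cS(\bb)$ and the
$\cB(\ba,m,\lambda)$ with $\ba$ aperiodic.

\begin{corollary}
Let $h=\gcd(r,d)$. The indecomposable semistable sheaves of rank $r>0$ and
degree $d$ are the sheaves $\cT(\ba)$, for the $2^{h-1}$ chains
$\ba\in\Mch^{ss}(r,d)$, and the bundles $\cB(\ba,m,\lambda)$, for $m\mid h$,
$\ba\in\Mcyc^{ss}(r/m,d/m)$ and $\lambda\in k^*$. All of them are stable if
$h=1$, and none is stable if $h>1$.
\end{corollary}

\begin{proof}
The flag preserved by $J$ filters $\cB(\ba,m,\lambda)$ with $m$ factors
isomorphic to $\cB(\ba,1,\lambda)$. The computation in Lemma~\ref{lem:twist}
shows that $\cB(\ba,1,\lambda)\simeq\cB(\ba)\otimes L_\xi$ whenever
$\xi^{\rk\ba}=\lambda$. So $\cB(\ba,m,\lambda)$ is semistable exactly when
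$\cB(\ba)$ is. It is stable exactly when $m=1$ and $\cB(\ba)$ is stable. Now
apply Theorems~\ref{thm:sheaves} and~\ref{thm:words} and
Proposition~\ref{prp:chains}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:sheaves} holds in every characteristic. We used the
characteristic only to find $\zeta$ in Proposition~\ref{prp:key}, and this can
be avoided. Let $P=\cB(0,\dots,0)$ have rank $r$. Putting its gluing matrix in
triangular form filters $P$ by line bundles of the form $L_\xi$. The sections
of $F\otimes P$ are the matrices $(s_{ij})$, $j\in\Z/r$, that satisfy the
conditions defining $F$ along each diagonal, with gluing
$s_{i+1,j+1}(p)=s_{ij}(p^*)$. Hence $s\mapsto\diag(s_1,\dots,s_r)$ is a
morphism $F\to F\otimes P$. Nonzero subsheaves of $F/G$, and therefore of
$(F/G)\otimes P$, have slope less than $\mu(G)$. Since $G$ is semistable, the
induced map $G\to(F/G)\otimes P$ vanishes. At the generic point this says that
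$v_ie_i\in V$ for all $v\in V$ and all $i$, so $V$ is again a coordinate
subspace.
\end{remark}

\end{document}
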